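\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsj}{\boldsymbol{j}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsrho}{\boldsymbol{\rho}}
\newcommand{\bsalpha}{\boldsymbol{\alpha}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ee}{\mathrm{e}}
\allowdisplaybreaks

\begin{document}
\title{Sharp discrepancy bounds for Halton- and digital sequences indexed by the sum-of-digits function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that every $s$-dimensional Halton-sequence indexed by the $q$-ary sum-of-digits function has discrepancy of exact order $(\log\log N)^{s-1}/\sqrt{\log N}$, for all $q\ge2$ and all large $N$. The same is true for every digital $(t,s)$-sequence with $s\ge3$. For digital sequences in dimensions one and two this statement fails, and we determine the worst possible order. These results close a gap between the bounds of Kritzer, Larcher and Pillichshammer.
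\end{abstract}

\section{Introduction}

The {\it discrepancy} of the first $N$ terms of a sequence $(\bsy_n)_{n\ge0}$ in $[0,1)^s$ is
$$D_N((\bsy_n)_{n\ge0}):=\sup_J\left|\frac{\#\{0\le n<N:\bsy_n\in J\}}{N}-\vol(J)\right|,$$
where $J$ runs through the half-open intervals in $[0,1)^s$. It tends to zero precisely for the sequences which are uniformly distributed modulo one. For Halton-sequences and $(t,s)$-sequences it is $O((\log N)^s/N)$, see \cite{DP10,niesiam}.

Much slower rates occur if the index $n$ is replaced by the sum $s_q(n)$ of its digits in a base $q\ge2$. Kronecker-sequences with such indices were analyzed by Drmota and Larcher \cite{DL01}. Kritzer, Larcher and Pillichshammer \cite[Theorem~2]{KLP} proved that
\begin{equation}\label{old}
\frac1{\sqrt{\log N}}\ll D_N((\bsx_{s_q(n)})_{n\ge0})\ll\frac{(\log\log N)^s}{\sqrt{\log N}},
\end{equation}
provided that any $n\ge2$ consecutive terms of $(\bsx_k)_{k\ge0}$ have discrepancy $O((\log n)^s/n)$. They verified this hypothesis for Halton- and $(t,s)$-sequences. For van der Corput-sequences and $q<14$ they showed that the lower bound is the true order \cite[Theorem~3]{KLP}; see also the survey \cite[Section~2.8]{FKP}. We know of no later improvement of \eqref{old}.

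\bigskip

Here we prove that
\begin{equation}\label{new}
D_N((\bsx_{s_q(n)})_{n\ge0})\asymp\frac{(\log\log N)^{s-1}}{\sqrt{\log N}}
\end{equation}
for all $q\ge2$ and all large $N$, if $(\bsx_k)_{k\ge0}$ is any Halton-sequence (Theorem~\ref{thmhalton}) or any digital $(t,s)$-sequence with $s\ge3$ (Theorem~\ref{thmdigital}). In particular, the restriction $q<14$ is unnecessary. One might expect \eqref{new} for all $(t,s)$-sequences, but this is false. For digital sequences, the worst case has the numerator $\log\log N$ if $s=1$, and $(\log\log N)(\log\log\log N)$ if $s=2$ (Theorems~\ref{thmdigital} and~\ref{thmexample}). Moreover, the upper bound in \eqref{old} is best possible under the hypothesis of \cite{KLP} alone, while the lower bound can be improved for every sequence with $s\ge2$ (Theorem~\ref{thmarbitrary}). We do not determine the worst possible order for non-digital $(t,s)$-sequences with $s\ge2$.

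Our lower bounds build on an idea from Levin's work on untransformed sequences \cite{LevH,LevI,LevII}: one places a corner of the test interval at a point of the sequence whose digits follow a regular pattern. The use of a rank estimate to obtain such a pattern up to a few exceptional digits is also due to him \cite{LevII}. We use a different pattern, for which a positivity property replaces his admissibility condition. The upper bound for digital sequences uses the decay of Walsh coefficients of smooth functions, as in the work of Dick \cite{Dick}.

\bigskip

Section~\ref{secdef} fixes the notation. Section~\ref{secgeneral} contains a general theorem on the discrepancy of probability measures, which is applied to Halton- and digital sequences in Section~\ref{secsod}. Sequences without special structure are treated in Section~\ref{secother}.

\section{Notation and basic definitions}\label{secdef}

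Fix bases $b_1,\ldots,b_s\ge2$. The $i$-th coordinate of a point is always expanded in base $b_i$, with a terminating expansion if there is one. In this coordinate, an {\it elementary interval of order $\nu$} is a set $[ab_i^{-\nu},(a+1)b_i^{-\nu})\subseteq[0,1)$ with $a\in\NN_0$. A product of elementary intervals of orders $j_1,\ldots,j_s$ is an {\it elementary interval of type} $\bsj=(j_1,\ldots,j_s)$. Its volume is $1/Q_{\bsj}$, where $Q_{\bsj}:=b_1^{j_1}\cdots b_s^{j_s}$. We write $|\bsj|:=j_1+\cdots+j_s$.

For a probability measure $\mu$ on $[0,1)^s$ we put
$$\Delta(T):=\mu(T)-\vol(T),\qquad D(\mu):=\sup_J|\Delta(J)|,\qquad \delta(\bsj):=\max_E|\Delta(E)|,$$
where $J$ runs through all half-open intervals and $E$ through the elementary intervals of type $\bsj$.

\bigskip

For $k=\sum_{r\ge0}k_rb^r$ in base $b$ let $\varphi_b(k):=\sum_{r\ge0}k_rb^{-r-1}$. The {\it Halton-sequence} in pairwise co-prime bases $b_1,\ldots,b_s$ is given by $\bsx_k=(\varphi_{b_1}(k),\ldots,\varphi_{b_s}(k))$. For $s=1$ this is the {\it van der Corput-sequence}. By the Chinese Remainder Theorem, the indices $k$ for which $\bsx_k$ lies in a given elementary interval of type $\bsj$ form one residue class modulo $Q_{\bsj}$.

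\bigskip

Now let $b_1=\cdots=b_s=b$ be a prime power, and identify the digits with the elements of $\FF_b$ by a bijection which preserves $0$. Let $C_1,\ldots,C_s$ be matrices over $\FF_b$ with rows indexed by $\NN$, columns indexed by $\NN_0$, and finitely many non-zero entries in each column. Define the $\nu$-th digit of the $i$-th coordinate of $\bsx_k$ as the product of the $\nu$-th row of $C_i$ with $(k_0,k_1,\ldots)^\top$. Then $(\bsx_k)_{k\ge0}$ is a {\it digital $(t,s)$-sequence over $\FF_b$} if, for every $\bsj$, the first $j_i$ rows of the matrices $C_i$, $1\le i\le s$, are together linearly independent after truncation to their first $|\bsj|+t$ entries.

We denote the span of these $|\bsj|$ rows, without truncation, by $V_{\bsj}$. Thus
\begin{equation}\label{inj}
\mbox{an element of $V_{\bsj}$ is determined by its first $|\bsj|+t$ entries.}
\end{equation}
Since all rows are linearly independent, $V_{\bsj}\cap V_{\bsj'}=V_{\bsj\wedge\bsj'}$ and $V_{\bsj}+V_{\bsj'}=V_{\bsj\vee\bsj'}$, where $\wedge$ and $\vee$ are the componentwise minimum and maximum.

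\bigskip

The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $q$, $s$, $t$ and the bases. We always assume that $N$ is sufficiently large.

\section{A general theorem}\label{secgeneral}

Let $R\ge0$ be even. A {\it grid} consists of integers $0\le j_i(0)<\cdots<j_i(R)$ for $1\le i\le s$. For $\bsr\in\{0,\ldots,R\}^s$ we put $\bsj(\bsr):=(j_1(r_1),\ldots,j_s(r_s))$. The {\it pattern} of the grid prescribes the digits of the $i$-th coordinate in the positions $\nu$ with $j_i(r)<\nu\le j_i(r+1)$, $0\le r<R$. They are to be $b_i-1$ if $r$ is even, and $0$ if $r$ is odd.

Given a point $\bsx=(x_1,\ldots,x_s)$, let $I_i(r)$ be the elementary interval of order $j_i(r)$ which contains $x_i$. These intervals are nested, so we can define a set $S_i$ and an interval $J_i$ by
$$\one_{S_i}=\sum_{r=0}^R(-1)^r\one_{I_i(r)},\qquad J_i:=[\inf I_i(0),\sup I_i(R)).$$
Put $S(\bsx):=\prod_iS_i$ and $J(\bsx):=\prod_iJ_i$.

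\begin{theorem}\label{thmgeneral}
Let $\mu$ be a probability measure on $[0,1)^s$.
\begin{enumerate}
\item If $M\ge2$ and
\begin{equation}\label{bounded}
\delta(\bsj)\ll 1/M\quad\mbox{for all }\bsj\in\NN_0^s,
\end{equation}
then
$$D(\mu)\ll\frac{(\log M)^{s-1}}M+\sum_{Q_{\bsj}\le M}\delta(\bsj).$$
\item Let $s\ge2$. For every grid and every $\bsx\in[0,1)^s$ we have, with $R^*:=(s-1)R$,
\begin{equation}\label{lower}
\Delta(S(\bsx))\ge\frac{(R+1)^{s-1}}{2(s-1)!}\,\mu(\{\bsx\})-\sum_{|\bsr|<R^*}\delta(\bsj(\bsr))-\sum_{|\bsr|\ge R^*}\frac1{Q_{\bsj(\bsr)}}.
\end{equation}
If $\bsx$ follows the pattern of the grid, then $S(\bsx)=J(\bsx)$, and the right-hand side of \eqref{lower} is a lower bound on $D(\mu)$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. We say that a Borel set $T\subseteq[0,1)$ {\it splits} an interval if the interval meets both $T$ and its complement. We call $T$ {\it simple} if it splits at most one elementary interval of each order. Intervals $[0,y)$ are simple.

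\begin{lemma}\label{lempattern}
The sets $S_i$ and $J_i$ are simple. The function $\one_{J_i}-\one_{S_i}$ is a signed sum of indicator functions of elementary intervals, at most $b_i$ of each order. The order $\nu$ occurs only if the $\nu$-th digit of $x_i$ violates the pattern.
\end{lemma}

\begin{proof}
Both sets lie in $I_i(0)$ and, as $R$ is even, contain $I_i(R)$. Let $z\in I_i(0)\setminus I_i(R)$. The digits of $z$ and $x_i$ first differ in a position $\nu$ with $j_i(r)<\nu\le j_i(r+1)$ for some $r$. Then $z\in S_i$ if and only if $r$ is even, and $z\in J_i$ if and only if the $\nu$-th digit of $z$ is smaller than that of $x_i$. These conditions agree if the latter digit follows the pattern. Both depend only on the first $\nu$ digits of $z$, so only elementary intervals containing $x_i$ can be split.
\end{proof}

\begin{lemma}\label{lemsimple}
Assume \eqref{bounded}. Let $T=T_1\times\cdots\times T_s$, where $T_{i_0}$ is a simple subset of an elementary interval of order $\nu_0$, and where $T_i$ is an elementary interval of order $j_i$ for $i\ne i_0$. Then
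$$|\Delta(T)|\ll\frac1M+\sum_{j_{i_0}\ge\nu_0,\ Q_{\bsj}\le M}\delta(\bsj),$$
where the sum is over $j_{i_0}$ only.
\end{lemma}

\begin{proof}
By \eqref{bounded}, a subset of an elementary interval of volume $O(1/M)$ has both measure and volume $O(1/M)$. If the sum is empty, this applies to $T$. Otherwise let $\nu$ be the largest value of $j_{i_0}$ in the sum. The maximal elementary intervals contained in $T_{i_0}$ have order at least $\nu_0$. There are at most $b_{i_0}$ of each order, since the parent of such an interval is split. Those of order at most $\nu$ give rise to the sum. The rest of $T_{i_0}$ lies in the split interval of order $\nu$, and so contributes $O(1/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}]
1. Up to a factor $2^s$ it suffices to consider intervals $\prod_i[0,y_i)$. For $i<s$ we round $y_i$ down to a multiple of $b_i^{-m_i}$, where $m_i=\lceil\log_{b_i}M\rceil$. By \eqref{bounded} this changes $\Delta$ by $O(1/M)$. The new interval is a disjoint union of sets $E\times[0,y_s)$, with $O(1)$ elementary intervals $E$ of each type $(j_1,\ldots,j_{s-1})$, $j_i\le m_i$. Now apply Lemma~\ref{lemsimple}.

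2. Let $E(\bsr):=\prod_iI_i(r_i)$. Then
$$\one_{S(\bsx)}=\sum_{|\bsr|<R^*}(-1)^{|\bsr|}\one_{E(\bsr)}+G,\qquad G:=\sum_{|\bsr|\ge R^*}(-1)^{|\bsr|}\one_{E(\bsr)}.$$
Hence \eqref{lower} follows if $G\ge0$ and $G(\bsx)\ge\frac12\binom{R+s-1}{s-1}$.

Outside $E(\boldsymbol{0})$ we have $G=0$. For $\bsz\in E(\boldsymbol{0})$ let $\rho_i$ be the largest $r$ with $z_i\in I_i(r)$, and let $u=|\bsrho|-R^*$. If $u<0$, then $G(\bsz)=0$. Let $u\ge0$. Since all $\rho_i$ are at most $R$, we have $u\le\min_i\rho_i$. The substitution $\bsr=\bsrho-\bsv$ therefore gives
$$G(\bsz)=\sum_{\bsv\in\NN_0^s,\ |\bsv|\le u}(-1)^{u-|\bsv|}=:\kappa(u).$$
From
$$\sum_{u\ge0}\kappa(u)X^u=\frac1{(1+X)(1-X)^s}=\frac1{(1-X^2)(1-X)^{s-1}}$$
we see that $\kappa$ is non-negative and non-decreasing, and that $\kappa(R)+\kappa(R-1)=\binom{R+s-1}{s-1}$, where $\kappa(-1)=0$. As $G(\bsx)=\kappa(R)$, this proves \eqref{lower}. The last assertion follows from Lemma~\ref{lempattern}.
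\end{proof}

\section{Indexing by the $q$-ary sum-of-digits function}\label{secsod}

From now on let $q^d\le N<q^{d+1}$, and put
$$M:=\sqrt d,\qquad c:=\frac{d(q-1)}2,\qquad w(k):=\frac{\#\{0\le n<N:s_q(n)=k\}}N\quad(k\in\ZZ).$$
Let $\mu(T):=\sum_{k\ge0}w(k)\one_T(\bsx_k)$. Then $D_N((\bsx_{s_q(n)})_{n\ge0})=D(\mu)$, and we have $M\asymp\sqrt{\log N}$ and $\log M\asymp\log\log N$. We write $\nabla w(k):=w(k+1)-w(k)$.

\begin{lemma}\label{lemweights}
The following assertions hold.
\begin{enumerate}
\item[(a)] $\|\nabla w\|_1\ll M^{-1}$ and $\|\nabla^2w\|_1\ll M^{-2}$.
\item[(b)] $w(k)\gg1/M$ for $|k-c|\le M$.
\item[(c)] $\sum_kw(k)(k-c)^2\ll M^2$.
\item[(d)] Halton-sequences and digital $(t,s)$-sequences satisfy \eqref{bounded}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_h$ be the $h$-fold convolution of the uniform distribution on $\{0,\ldots,q-1\}$, and let $\sigma^2=(q^2-1)/12$. The local limit theorem (see \cite[Lemma~1]{DL01}) states that, uniformly in $k$,
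$$u_h(k)=\frac1{\sigma\sqrt{2\pi h}}\exp\left(-\frac{(k-h(q-1)/2)^2}{2\sigma^2h}\right)+o(h^{-1/2}).$$
As a convolution of log-concave sequences, $u_h$ is unimodal. Hence $\|\nabla u_h\|_1=2\max u_h\ll(h+1)^{-1/2}$. Since $\nabla^2u_h=\nabla u_{\lfloor h/2\rfloor}*\nabla u_{\lceil h/2\rceil}$, we also get $\|\nabla^2u_h\|_1\ll(h+1)^{-1}$.

Split $[0,N)$ into blocks according to the base $q$ expansion of $N$. This represents $w$ as a convex combination of translates $u_h(\cdot-\tau)$ with $0\le h\le d$ and $0\le\tau\le q(d-h+1)$. For each $h$ there are fewer than $q$ translates, and each has weight $q^h/N\le q^{h-d}$. Summation over $h$ gives (a). The first block gives $w\ge u_d/q$, and hence (b). Each translate has variance $\sigma^2h$ and mean $c+O(d-h+1)$, which gives (c).

For (d), let $E$ be of type $\bsj$. Put $B=1$ for Halton-sequences and $B=b^t$ for digital sequences. Each block $[aBQ_{\bsj},(a+1)BQ_{\bsj})$ contains exactly $B$ indices $k$ with $\bsx_k\in E$. So the partial sums of $\one_E(\bsx_k)-\vol(E)$ are bounded by $B$, and summation by parts yields $|\Delta(E)|\le B\|\nabla w\|_1$.
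\end{proof}

\subsection{Results for Halton-sequences}

\begin{theorem}\label{thmhalton}
Let $q\ge2$ and $s\ge1$, and let $(\bsx_k)_{k\ge0}$ be a Halton-sequence in pairwise co-prime bases $b_1,\ldots,b_s$. Then, for all sufficiently large $N$,
$$D_N((\bsx_{s_q(n)})_{n\ge0})\asymp\frac{(\log\log N)^{s-1}}{\sqrt{\log N}}.$$
\end{theorem}

\begin{proof}
Write $\ee(\theta)=\exp(2\pi\mathrm{i}\theta)$ and $Q=Q_{\bsj}$. An elementary interval of type $\bsj$ corresponds to a residue class modulo $Q$. Therefore
\begin{equation}\label{haltondelta}
\delta(\bsj)\le\frac1Q\sum_{h=1}^{Q-1}\Big|\sum_kw(k)\ee(hk/Q)\Big|\le\frac1Q\sum_{h=1}^{Q-1}\frac{\|\nabla^2w\|_1}{|\ee(h/Q)-1|^2}\ll\frac{Q_{\bsj}}{M^2}.
\end{equation}
Summing first over $j_s$, we find $\sum_{Q_{\bsj}\le M}Q_{\bsj}\ll M(\log M)^{s-1}$. The upper bound now follows from Theorem~\ref{thmgeneral}.

For $s=1$ the lower bound holds because $\mu$ has an atom of mass $\gg1/M$. Let $s\ge2$, and let $\Lambda\ge2\max_ib_i$ be a constant to be fixed below. Let $R$ be the largest even integer with $\Lambda^{2s^2R}\le M$. Put
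$$A_i:=\Lambda^{2iR}\quad(i<s),\qquad A_s:=M\Lambda^{1/2-(s^2-1)R},\qquad j_i(r):=\lfloor\log_{b_i}(A_i\Lambda^r)\rfloor.$$
This defines a grid. We have $A_{i+1}\ge\Lambda^{2R}A_i$ for $i<s$, and $M\ge\Lambda^{2R}A_s$.

The indices $k$ for which $\varphi_{b_i}(k)$ follows the pattern form runs of $b_i^{j_i(0)}>A_i/b_i$ consecutive integers, repeated with period $b_i^{j_i(R)}\le A_i\Lambda^R$. Thus every set of at least $2A_i\Lambda^R$ consecutive indices contains a complete run. In particular, $[c-M,c+M]$ contains a run for coordinate $s$, this run contains a run for coordinate $s-1$, and so on. We obtain an index $k$ with $|k-c|\le M$ such that $\bsx_k$ follows the pattern in all coordinates.

We apply \eqref{lower} to $\bsx_k$. By Lemma~\ref{lemweights}(b), the first term is $\gg(R+1)^{s-1}/M$. Furthermore,
$$Q_{\bsj(\bsr)}\le M\Lambda^{|\bsr|-R^*+1/2}<b_1\cdots b_sQ_{\bsj(\bsr)},$$
and each value of $|\bsr|$ occurs at most $(R+1)^{s-1}$ times. Together with \eqref{haltondelta}, this shows that both sums in \eqref{lower} are $\ll\Lambda^{-1/2}(R+1)^{s-1}/M$. These implied constants do not depend on $\Lambda$. Fixing $\Lambda$ large enough, we get $D(\mu)\gg R^{s-1}/M\gg(\log M)^{s-1}/M$.
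\end{proof}

\subsection{Results for digital $(t,s)$-sequences}

Define
$$\Psi_1(L):=L,\qquad\Psi_2(L):=L\log L,\qquad\Psi_s(L):=L^{s-1}\quad(s\ge3).$$

\begin{theorem}\label{thmdigital}
Let $q\ge2$ and let $(\bsx_k)_{k\ge0}$ be a digital $(t,s)$-sequence over $\FF_b$. Then, for all sufficiently large $N$,
$$\frac{(\log\log N)^{s-1}}{\sqrt{\log N}}\ll D_N((\bsx_{s_q(n)})_{n\ge0})\ll\frac{\Psi_s(\log\log N)}{\sqrt{\log N}}.$$
In particular, \eqref{new} holds if $s\ge3$.
\end{theorem}

The estimate \eqref{haltondelta} can fail for digital sequences. However, the types for which $\delta(\bsj)$ is large are sparse. Let $m:=\lfloor\log_bM\rfloor$.

\begin{lemma}\label{lemsparse}
Let $0\le K\le m$, and let $\mathcal C$ be a set of types with $|\bsj|=m-K$ which lies in an axis-parallel cube of side length $Y$. Then
$$\sum_{\bsj\in\mathcal C}\delta(\bsj)\ll\frac1M\left(1+\frac Y{K+1}\right)^{s-1}.$$
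\end{lemma}

\begin{proof}
As $|\bsj|$ is fixed, $\mathcal C$ is covered by $O((1+Y/(K+1))^{s-1})$ cubes of side length $K+1$. So it suffices to prove the bound $O(1/M)$ for $Y=K+1$. By \eqref{bounded} we may assume that $K>4t+4$.

Let $\psi$ be a non-trivial additive character of $\FF_b$. For $\lambda=(\lambda_0,\lambda_1,\ldots)$ put $\widehat w(\lambda):=\sum_{k\ge0}w(k)\psi(\sum_r\lambda_rk_r)$. Orthogonality of characters gives
\begin{equation}\label{walshsum}
\delta(\bsj)\le b^{-|\bsj|}\sum_{\lambda\in V_{\bsj}\setminus\{0\}}|\widehat w(\lambda)|.
\end{equation}
Let $r_1<r_2$ be the positions of the first two non-zero entries of $\lambda$, with $r_2=\infty$ if there is only one. Then
\begin{equation}\label{walsh}
|\widehat w(\lambda)|\ll\frac{b^{r_1}}M\min\left(1,\frac{b^{r_2}}M\right).
\end{equation}
Indeed, write the indices as $k+ab^{r_1}$ with $k_{r_1}=0$ and $0\le a<b$. Since $\sum_a\psi(\lambda_{r_1}a)=0$, we may replace $w(k+ab^{r_1})$ by $w(k+ab^{r_1})-w(k)$. This gives the bound $O(b^{r_1}\|\nabla w\|_1)$. Doing the same for both digits produces a mixed second difference and the bound $O(b^{r_1+r_2}\|\nabla^2w\|_1)$. Now use Lemma~\ref{lemweights}(a).

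Let $|\bsj|=m-K$ and $l=m-K+t$. By \eqref{inj}, every $\lambda$ in \eqref{walshsum} has $r_1<l$. For given $r_1<r_2<l$ there are at most $b^{l-r_2+1}$ such $\lambda$. Hence the terms with $r_2<l$ contribute
$$\ll M^{-2}\sum_{r_1<r_2<l}b^{r_1}\ll b^{-K}/M.$$
For each $u\ge1$ there are at most $b-1$ vectors with $r_1=l-u$ and $r_2\ge l$. Let $\mathcal R_u$ be the set of $\bsj\in\mathcal C$ for which $V_{\bsj}$ contains a vector with $r_1=l-u$ and $r_2\ge m-K/2$. We obtain
\begin{equation}\label{resonant}
M\delta(\bsj)\ll b^{-K/2}+\sum_{u\ge1}b^{-u}\one_{\mathcal R_u}(\bsj).
\end{equation}

Take $\bsj,\bsj'\in\mathcal R_u$ with corresponding vectors $\lambda,\lambda'$, scaled so that their first non-zero entry is $1$. They agree in all positions below $m-K/2$. Let $g=\frac12\|\bsj-\bsj'\|_1$, so that $|\bsj\vee\bsj'|=|\bsj|+g$ and $|\bsj\wedge\bsj'|=|\bsj|-g$. If $\lambda=\lambda'$, then $\lambda\in V_{\bsj\wedge\bsj'}$, and \eqref{inj} gives $g<u$. Otherwise we apply \eqref{inj} to $\lambda-\lambda'\in V_{\bsj\vee\bsj'}$ and get $l+g>m-K/2$, so that $g>K/4$.

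We can divide $\mathcal C$ into $O(1)$ parts within which $g\le K/4$. It follows that $\#\mathcal R_u\ll u^s$. Summing \eqref{resonant} over $\mathcal C$ gives
$$M\sum_{\bsj\in\mathcal C}\delta(\bsj)\ll K^sb^{-K/2}+\sum_{u\ge1}u^sb^{-u}\ll1.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdigital}]
By Lemma~\ref{lemsparse},
$$\sum_{|\bsj|\le m}\delta(\bsj)\ll\frac1M\sum_{K=0}^m\left(1+\frac m{K+1}\right)^{s-1}\ll\frac{\Psi_s(m)}M,$$
so the upper bound follows from Theorem~\ref{thmgeneral}. For $s\le2$ the lower bound holds for arbitrary sequences, by Theorem~\ref{thmarbitrary} below.

Let $s\ge3$. We use two large integer constants: first an even $\ell$, and then $H$. Until they are fixed, implied constants do not depend on them. Let $R$ be the largest even integer such that $W:=\ell R$ satisfies $4sHW\le m$. Put $A:=2HW$ and $\beta:=m-A-(s-1)W+\ell/2\ge0$. For integers $0\le a\le A$ consider the grid
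$$\bsj(\bsr)=\bsalpha(a)+\ell\bsr,\qquad\bsalpha(a):=(a,A-a,0,\ldots,0,\beta),$$
with $s-3$ zeros. It satisfies $|\bsj(\bsr)|=m+\ell(|\bsr|-R^*+1/2)$.

\medskip
{\it Step 1: Grids for which $\Delta(S(\bsx_k))$ is large.} For each of these grids the second sum in \eqref{lower} is $\ll b^{-\ell/2}R^{s-1}/M$. Fix $h\in\{0,\ldots,H-1\}$. The types $\bsalpha(a)+\ell\bsr$ with $2hW\le a<2hW+\ell$ are pairwise distinct and lie in a cube of side length $2W$. Lemma~\ref{lemsparse} with $K=\ell(n-1/2)$ gives
$$\sum_{a=2hW}^{2hW+\ell-1}\ \sum_{|\bsr|<R^*}\delta(\bsalpha(a)+\ell\bsr)\ll\frac1M\sum_{n=1}^{R^*}\left(1+\frac Rn\right)^{s-1}\ll\frac{R^{s-1}}M,$$
where we used $s\ge3$. So for some $a=a_h$ in this range the first sum in \eqref{lower} is $\ll R^{s-1}/(\ell M)$. We now fix $\ell$ large enough. By Lemma~\ref{lemweights}(b), there is a $\gamma>0$ independent of $H$ such that each of the $H$ chosen grids satisfies
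\begin{equation}\label{step1}
\Delta(S(\bsx_k))\ge\gamma W^{s-1}/M\quad\mbox{whenever }|k-c|\le M.
\end{equation}

\medskip
{\it Step 2: A point which nearly follows one of the patterns.} In this step all rows are truncated to their first $m$ entries. Let $U_h$ be spanned by the rows $a_h+1,\ldots,a_h+W$ of $C_1$ and the rows $A-a_h+1,\ldots,A-a_h+W$ of $C_2$. Different $h$ use disjoint sets of rows, all among the first $A+W$ rows of these two matrices. Since $2(A+W)\le m-t$, each $U_h$ has dimension $2W$, and the sum of the $U_h$ is direct.

Let $Z$ be spanned by the rows belonging to the pattern positions in the coordinates $3,\ldots,s$. It does not depend on $h$, and it has dimension $(s-2)W$ because $\beta+(s-2)W\le m-t$. From $\sum_h\dim(U_h\cap Z)\le\dim Z$ we obtain an $h$ with $\dim(U_h\cap Z)\le sW/H$. We fix this $h$ and its grid, and write $\bsalpha=\bsalpha(a_h)$.

Of the $sW$ rows belonging to the pattern, at least $sW-sW/H$ are linearly independent. The interval $[c-M,c+M]$ contains a block $[Bb^m,(B+1)b^m)$ with $B\in\NN_0$. On this block the digits of $\bsx_k$ are affine functions of $k_0,\ldots,k_{m-1}$, whose linear parts are the truncated rows. Hence the block contains an index $k$ such that $\bsx=\bsx_k$ violates the pattern in at most $sW/H$ positions.

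\medskip
{\it Step 3: Passing from $S(\bsx)$ to $J(\bsx)$.} We have
$$\one_{J(\bsx)}-\one_{S(\bsx)}=\sum_{i=1}^s\Big(\prod_{i'<i}\one_{S_{i'}}\Big)(\one_{J_i}-\one_{S_i})\Big(\prod_{i'>i}\one_{J_{i'}}\Big).$$
In the $i$-th term choose some $i_0\ne i$. Expand the $i$-th factor by Lemma~\ref{lempattern}; at most $sW/H$ orders occur. For $i'\ne i,i_0$ decompose the $i'$-th factor into its maximal elementary intervals. Their orders lie in $[\alpha_{i'},\alpha_{i'}+W]$, with at most $b$ intervals of each order. By Lemma~\ref{lemsimple} with $\nu_0=\alpha_{i_0}$, the term contributes
$$\ll\frac{W^{s-1}}{HM}+\sum_{\bsj\in\mathcal B}\delta(\bsj)$$
to $|\Delta(J(\bsx))-\Delta(S(\bsx))|$. Here $\mathcal B$ is a set of types with $\bsj\ge\bsalpha$ and $|\bsj|\le m$, which has $O(W^{s-1}/H)$ elements for each value of $K=m-|\bsj|$. Since $m-|\bsalpha|\le sW$, we have $K\le sW$, and $\mathcal B$ lies in a cube of side length $sW$. We use \eqref{bounded} for $K<\sqrt H$ and Lemma~\ref{lemsparse} for the other $K$. This gives
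$$|\Delta(J(\bsx))-\Delta(S(\bsx))|\ll\frac{W^{s-1}}M\Big(\frac1{\sqrt H}+\sum_{K\ge\sqrt H}\frac1{K^{s-1}}\Big)\ll\frac{W^{s-1}}{M\sqrt H}.$$
Fixing $H$ large enough, we conclude from \eqref{step1} that $\Delta(J(\bsx))\gg W^{s-1}/M\gg m^{s-1}/M$.
\end{proof}

\subsection{Digital sequences in dimensions one and two}

The upper bound in Theorem~\ref{thmdigital} is also best possible in the two remaining dimensions. The examples are rearrangements of the one- and two-dimensional Sobol' sequences (see \cite{DP10}).

\begin{theorem}\label{thmexample}
Let $q\ge2$ and $s\in\{1,2\}$. There is a digital $(0,s)$-sequence over $\FF_2$ such that, for infinitely many $N$,
$$D_N((\bsx_{s_q(n)})_{n\ge0})\gg\frac{\Psi_s(\log\log N)}{\sqrt{\log N}}.$$
\end{theorem}

\begin{proof}
For $f\in\FF_2[X]$ define $\bsy(f)\in[0,1)^s$ as follows. The binary digits of the first coordinate are the coefficients of $f$ with respect to $1,X,X^2,\ldots$. If $s=2$, those of the second coordinate are the coefficients with respect to $1,X+1,(X+1)^2,\ldots$. Then $\bsy(f)$ and $\bsy(f')$ lie in the same elementary interval of type $\bsj$ if and only if $\Pi_{\bsj}:=X^{j_1}(X+1)^{j_2}$ divides $f-f'$. For $s=1$ we always put $j_2=0$. Consequently, for any polynomials $g_r$ with $\deg g_r=r$, the points
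$$\bsx_k:=\bsy\Big(\sum_rk_rg_r\Big)$$
form a digital $(0,s)$-sequence.

We choose the $g_r$ in stages. Suppose that they are fixed for $r\le n'$. Take a large $n$ and put $g_r=X^r$ for $n'<r<n$. Let $N=q^d$, where $d$ is maximal with $c<2^n$. Then $w$ is supported on $[0,2^{n+1})$, so later stages do not affect $\mu$. It suffices to find $g_n$ with $D(\mu)\gg\Psi_s(\log M)/M$.

\medskip
{\it Step 1: The test interval.} In this proof let $m:=\lceil\log_2(M\log M)\rceil$. Then $m\sim n/2$, and we may assume $m/2>n'$. Put $R_1=2\lceil m/2\rceil$. Put $R_2=2\lfloor m/4\rfloor$ if $s=2$, and $R_2=0$ if $s=1$. As $R_1+R_2<n$, there is a polynomial $f_0$ of degree $n$ such that the first $R_i$ digits of the $i$-th coordinate of $\bsy(f_0)$ are $1,0,1,0,\ldots$. Applying Lemma~\ref{lempattern} in each coordinate, with $j_i(r)=r$, we get an interval $J$ with
$$\phi(f):=\one_J(\bsy(f_0+f))=\sum_{j_1=0}^{R_1}\sum_{j_2=0}^{R_2}(-1)^{|\bsj|}\one_{\{\Pi_{\bsj}\mid f\}}.$$

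We will take $g_n=f_0+z$ with $\deg z<m$. The indices $k<2^n$ make a contribution to $\mu(J)$ which is independent of $z$. By Hoeffding's inequality \cite{Hoef},
\begin{equation}\label{tail}
\sum_{k\ge2^n+2^m}w(k)\le\exp\left(-2(\log M)^2/(q-1)^2\right)\ll1/M.
\end{equation}
With $v(h):=w(2^n+h)$, the remaining indices contribute
$$\Phi(z):=\sum_{h=0}^{2^m-1}v(h)\,\phi\Big(z+\sum_rh_rg_r\Big).$$
So it is enough to show that $\max\Phi-\min\Phi\gg\Psi_s(m)/M$.

\medskip
{\it Step 2: Walsh expansion.} We identify integers below $2^m$ and polynomials of degree less than $m$ with vectors in $\FF_2^m$. Let $e_0,\ldots,e_{m-1}$ be the unit vectors. Write
$$\phi(f)=\sum_{\lambda\in\FF_2^m}a(\lambda)(-1)^{\lambda\cdot f},\qquad\widehat v(\lambda):=\sum_{h=0}^{2^m-1}v(h)(-1)^{\lambda\cdot h}.$$
If $G_{\bsj}$ is the space of multiples of $\Pi_{\bsj}$ of degree less than $m$, then
\begin{equation}\label{coeff}
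a(\lambda)=\sum_{j_1=0}^{R_1}\sum_{j_2=0}^{R_2}(-1)^{|\bsj|}2^{-\min(|\bsj|,m)}\one_{\{\lambda\perp G_{\bsj}\}}.
\end{equation}
Let $\mathcal L$ be the set of integers in $[m/2,m-\sqrt m]$. In the positions from $\mathcal L$, the vectors $\sum_rh_rg_r$ and $h$ agree. Hence the average of $\Phi(z)$ over the entries $z_r$ with $r\notin\mathcal L$ is $\sum_\lambda a(\lambda)\widehat v(\lambda)(-1)^{\lambda\cdot z}$, where $\lambda$ is supported in $\mathcal L$. We can choose the other entries of $z$ so that the terms with $\lambda=e_l$ are all non-negative, or all non-positive. Thus
\begin{equation}\label{osc}
\frac{\max\Phi-\min\Phi}2\ge\sum_{l\in\mathcal L}|a(e_l)\widehat v(e_l)|-\sideset{}{'}\sum_\lambda|a(\lambda)\widehat v(\lambda)|,
\end{equation}
where the last sum is over the $\lambda$ supported in $\mathcal L$ with at least two non-zero entries.

For such $\lambda$ define $r_1<r_2$ as before. The proof of \eqref{walsh} gives $\widehat v(\lambda)\ll2^{r_1+r_2}/M^2$. If $|\bsj|\le r_1$, then $X^{r_1-|\bsj|}\Pi_{\bsj}\in G_{\bsj}$ is not orthogonal to $\lambda$. So \eqref{coeff} gives $a(\lambda)\ll m^22^{-r_1}$. There are at most $2^{m-\sqrt m-r_2}$ vectors for each pair $r_1,r_2$. The last sum in \eqref{osc} is therefore $\ll m^42^{m-\sqrt m}/M^2\ll1/M$.

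\medskip
{\it Step 3: The main terms.} Let $l\in\mathcal L$, so that $2^l=o(M)$. For $\varepsilon\in\{0,1\}$ let $\Sigma_\varepsilon$ be the sum of $v(h)-v(h+2^l)$ over all $h<2^m$ with $h_l=\varepsilon$. Lemma~\ref{lemweights} and \eqref{tail} give
$$\Sigma_0-\Sigma_1\ll\frac{4^l}{M^2},\qquad\Sigma_0+\Sigma_1=\sum_{h=0}^{2^l-1}\big(v(h)-v(2^m+h)\big)\gg\frac{2^l}M.$$
Hence $\widehat v(e_l)=\Sigma_0\gg2^l/M$.

Put $K=m-l$, and let $\rho(j_2)$ be the largest $r<K$ for which $\binom{j_2}r$ is odd. The coefficient of $X^l$ in $X^i\Pi_{\bsj}$ is $\binom{j_2}{i+|\bsj|-l}$. Letting $i$ run through $0\le i<m-|\bsj|$, we see that $e_l\perp G_{\bsj}$ if and only if $|\bsj|>l+\rho(j_2)$. Since $j_2\le l$ and $R_1\ge m$, summation over $j_1$ in \eqref{coeff} yields
$$a(e_l)=\frac23\left(-\frac12\right)^{l+1}\sum_{j_2=0}^{R_2}\left(-\frac12\right)^{\rho(j_2)}+O(m2^{-m}).$$
Let $P$ be the power of $2$ with $P/2<K\le P$. By Lucas' theorem, $\rho$ has period $P$. Moreover, $\rho(j_2)=j_2$ for $j_2<K$, and $\rho(j_2)\ge P/2$ for $K\le j_2<P$. Every non-empty initial segment of a period thus contributes at least $\frac12-P2^{-P/2}\ge\frac14$ to the sum over $j_2$. This sum consists of $\lceil(R_2+1)/P\rceil$ such segments. Hence $|a(e_l)|\gg2^{-l}(m/K)^{s-1}$, and the first sum in \eqref{osc} is
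$$\gg\frac1M\sum_{\sqrt m\le K\le m/2}\left(\frac mK\right)^{s-1}\gg\frac{\Psi_s(m)}M.$$
\end{proof}

\section{Other sequences}\label{secother}

Finally we return to \eqref{old} in its full generality. The first part of the next theorem is obtained by the methods of Roth \cite{Roth} and Hal\'asz \cite{Hal}; for Roth's bound with weights see also \cite{HM}. We give the proof because $\mu$ may have about $M^2$ atoms, whereas we need a bound at the scale $1/M$.

\begin{theorem}\label{thmarbitrary}
Let $q\ge2$ and $s\ge1$.
\begin{enumerate}
\item For every sequence in $[0,1)^s$ and all sufficiently large $N$,
$$D_N((\bsx_{s_q(n)})_{n\ge0})\gg\frac{(\log\log N)^{(s-1)/2}}{\sqrt{\log N}}.$$
For $s=2$ the exponent $(s-1)/2$ can be replaced by $1$.
\item There is a sequence in $[0,1)^s$ of which any $n\ge2$ consecutive terms have discrepancy $O((\log n)^s/n)$, and for which the order of the upper bound in \eqref{old} is attained for infinitely many $N$.
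\end{enumerate}
\end{theorem}

\begin{proof}
1. By Lemma~\ref{lemweights}(c) and Chebyshev's inequality, there is a set $Y$ of $O(M)$ points with $\mu(Y)\ge1-2^{-s-2}$. Choose $p\in\NN$ with $2^p\ge2\,\#Y$ and $2^p\asymp M$. We take all bases equal to $2$. For an elementary interval $E$ let $h_E$ be its Haar function: the product over the coordinates of the functions equal to $-1$ on the left half of the side of $E$, to $1$ on the right half, and to $0$ elsewhere. With $F(\bsy):=\Delta([\boldsymbol{0},\bsy))$, direct integration gives
\begin{equation}\label{haar}
\langle F,h_E\rangle=\vol(E)\left(\theta_E2^{-s}\mu(E)-4^{-s}\vol(E)\right)\quad\mbox{for some }\theta_E\in[0,1].
\end{equation}
For $|\bsj|=p$ let $f_{\bsj}:=-\sum_Eh_E$, where $E$ runs through the intervals of type $\bsj$ which do not meet $Y$. These have total volume at least $1/2$ and total measure at most $2^{-s-2}$. Hence $\langle F,f_{\bsj}\rangle\ge4^{-s-1}2^{-p}$. The $f_{\bsj}$ are orthogonal and have norm at most $1$, so Bessel's inequality gives $D(\mu)\ge\|F\|_2\gg p^{(s-1)/2}2^{-p}$.

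For $s=2$ write $f_a=f_{(a,p-a)}$. If $a_1<\cdots<a_\nu$, then $f_{a_1}\cdots f_{a_\nu}$ is a combination of the Haar functions of type $(a_\nu,p-a_1)$ with coefficients $0,\pm1$. It has integral zero, and by \eqref{haar} its inner product with $F$ has modulus at most $2^{-p-(a_\nu-a_1)}$. Let $\eta=1/128$ and $\Gamma=\prod_{a=0}^p(1+\eta f_a)$. Then $\Gamma\ge0$ and $\int\Gamma=1$, whence
$$2D(\mu)\ge\langle F,\Gamma-1\rangle\ge\frac{p+1}{2^p}\Big(\frac\eta{64}-\eta^2\sum_{g\ge1}\frac{(1+\eta)^{g-1}}{2^g}\Big)=\frac{p+1}{2^p}\,\eta\Big(\frac1{64}-\frac1{127}\Big).$$

2. We start from a Halton-sequence. By \cite[Theorem~6]{KLP}, any $n\ge2$ of its consecutive terms have discrepancy $O((\log n)^s/n)$. Put $M_\nu=2^{2^\nu}$, $c_\nu=M_\nu^2(q-1)/2$ and $n_\nu=(\log_2M_\nu)^s$. For every sufficiently large $\nu$, replace the terms with indices $c_\nu+iM_\nu/n_\nu$, $0\le i<n_\nu$, by the origin.

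Consider $n\ge2$ consecutive indices. The groups with $M_\nu\le n$ contain $O((\log n)^s)$ indices in total. At most one group with $M_\nu>n$ is met, and it supplies at most $1+nn_\nu/M_\nu\ll(\log n)^s$ indices. So the discrepancy bound for consecutive terms is preserved. For $N=q^{M_\nu^2}$, Lemma~\ref{lemweights}(b) gives $D(\mu)\ge\mu(\{\boldsymbol{0}\})\gg(\log M_\nu)^s/M_\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dick} Dick,~J.: Walsh spaces containing smooth functions and quasi-Monte Carlo rules of arbitrary high order. SIAM J. Numer. Anal. 46: 1519--1553, 2008.

\bibitem{DP10} Dick,~J. and Pillichshammer,~F.: {\it Digital Nets and Sequences.} Cambridge University Press, Cambridge, 2010.

\bibitem{DL01} Drmota,~M. and Larcher,~G.: The sum-of-digits-function and uniform distribution modulo 1. J. Number Theory 89: 65--96, 2001.

\bibitem{FKP} Faure,~H., Kritzer,~P., and Pillichshammer,~F.: From van der Corput to modern constructions of sequences for quasi-Monte Carlo rules. arXiv:1506.03764, 2015.

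\bibitem{Hal} Hal\'asz,~G.: On Roth's method in the theory of irregularities of point distributions. In: {\it Recent Progress in Analytic Number Theory}, Vol.~2, 79--94. Academic Press, London, 1981.

\bibitem{HM} Hinrichs,~A. and Markhasin,~L.: On lower bounds for the $L_2$-discrepancy. arXiv:1010.1950, 2010.

\bibitem{Hoef} Hoeffding,~W.: Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58: 13--30, 1963.

\bibitem{KLP} Kritzer,~P., Larcher,~G., and Pillichshammer,~F.: Discrepancy estimates for index-transformed uniformly distributed sequences. Funct. Approx. Comment. Math. 51(1), 2014. arXiv:1407.8287.

\bibitem{LevH} Levin,~M.B.: On the lower bound of the discrepancy of Halton's sequence. arXiv:1412.8705, 2014.

\bibitem{LevI} Levin,~M.B.: On the lower bound of the discrepancy of $(t,s)$ sequences: I. arXiv:1505.06610, 2015.

\bibitem{LevII} Levin,~M.B.: On the lower bound of the discrepancy of $(t,s)$ sequences: II. arXiv:1505.04975, 2015.

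\bibitem{niesiam} Niederreiter,~H.: {\it Random Number Generation and Quasi-Monte Carlo Methods.} SIAM, Philadelphia, 1992.

\bibitem{Roth} Roth,~K.F.: On irregularities of distribution. Mathematika 1: 73--79, 1954.

\end{thebibliography}
\end{document}
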